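\documentclass[10pt,oneside,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\jp}[1]{\langle #1\rangle}
\DeclareMathOperator{\vol}{vol}

\title[Spectral Asymptotics on Manifolds with Ends by Commutators]
{Spectral Asymptotics on Manifolds with Ends:\\ a Proof by Commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Weyl formulae with remainder, due to Coriasco and Maniccia, for positive selfadjoint elliptic $SG$-classical operators of order $(m,\mu)$, $m,\mu>0$, $m\neq\mu$, on a manifold with ends. Taylor's formula, applied to the trace of a commutator, shows that a smoothed counting function solves Euler's differential equation up to an error which is small on average. Integrating the equation gives the result. No wave propagator, Fourier integral operator, stationary phase argument or Tauberian theorem is needed.
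\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This paper concerns the growth, as $\lambda\to+\infty$, of
\[
N_P(\lambda)=\#\{j\colon\lambda_j\le\lambda\},
\]
where the $\lambda_j$ are the eigenvalues, listed with multiplicity, of a positive elliptic $SG$-classical operator $P$ on an $n$-dimensional manifold with ends $M$. On $\R^n$, an $SG$-operator of order $(m,\mu)$ is a pseudodifferential operator with symbol in the class $S^{m,\mu}$ defined by
\begin{equation}\label{eq:SG}
|\partial_\xi^\alpha\partial_x^\beta p(x,\xi)|\le C_{\alpha\beta}\jp{\xi}^{m-|\alpha|}\jp{x}^{\mu-|\beta|},
\qquad \jp{y}=(1+|y|^2)^{1/2}.
\end{equation}
The calculus goes back to C.~Parenti \cite{Pa} and H.O.~Cordes \cite{Co}, and was carried over to manifolds by E.~Schrohe \cite{Sc}. A classical operator has a principal symbol $p_\psi$, homogeneous of degree $m$ in $\xi$, and a principal symbol $p_e$, homogeneous of degree $\mu$ in $x$.

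For $m\ne\mu$, L.~Maniccia and P.~Panarese \cite{MP} found the leading term of $N_P$ by the heat kernel method. A remainder smaller by some power of $\lambda$ was obtained by F.~Nicola \cite{Ni} on $\R^n$, and by U.~Battisti and S.~Coriasco \cite{BC} on $M$. S.~Coriasco and L.~Maniccia \cite{CM} then proved the following theorem. For the case $m=\mu$, which we do not treat, see \cite{BC} and S.~Coriasco and M.~Doll \cite{CD}.

\begin{theorem}\label{thm:main}
Suppose that $P\in L^{m,\mu}_\cl(M)$ is elliptic, positive and selfadjoint with domain $H^{m,\mu}(M)$, where $m,\mu>0$ and $m\ne\mu$. As $\lambda\to+\infty$,
\[
N_P(\lambda)=
\begin{cases}
C_1\lambda^{\frac nm}+O(\lambda^{\frac n\mu})+O(\lambda^{\frac nm-\frac1\mu})&\text{if } m<\mu,\\[1mm]
C_2\lambda^{\frac n\mu}+O(\lambda^{\frac nm})+O(\lambda^{\frac n\mu-\frac1m})&\text{if } m>\mu.
\end{cases}
\]
Here $C_1=(2\pi)^{-n}\vol\{p_\psi\le1\}$ and $C_2=(2\pi)^{-n}\vol\{p_e\le1\}$, the volumes being taken in $T^*M$ and in $(\R^n\setminus0)\times\R^n$, respectively.
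\end{theorem}

The proof in \cite{CM}, the only one known to us, follows the wave trace method of L.~H\"ormander \cite{Ho}, as does \cite{CD}. With $Q=P^{1/\max\{m,\mu\}}$, it approximates $e^{itQ}$ by $SG$ Fourier integral operators, evaluates the trace by stationary phase on a noncompact region, and ends with a Tauberian theorem. We keep the operator $Q$ from \cite{CM}, and the idea of smoothing its counting function at unit scale, but we need none of those three steps. The only quoted results on $SG$-operators are the basic facts (F1)--(F3) of Section \ref{sec:calc}, all of which are also used in \cite{CM}.

Our starting point is that, for $q$ homogeneous of degree $a$ in $\xi$, the volume $V(\lambda)$ of $\{q\le\lambda\}$ solves $\lambda V'=\frac naV$. We prove an approximate version of this equation for the smoothed counting function, using $\sum_k[\partial_k,x_k]=n$ and Euler's identity $\xi\cdot\partial_\xi q=aq$. The errors can be controlled because the orders of $Q$ are $1$ and $a<1$. Commuting an operator with $Q$ therefore lowers one of its orders and does not raise the other.

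Several ingredients have a history. Commutator identities in an eigenbasis descend from the Thomas--Reiche--Kuhn sum rule; see E.M.~Harrell and J.~Stubbe \cite{HS1,HS2} and M.~Levitin and L.~Parnovski \cite{LP}. In \cite{HS1,HS2}, and in the work of E.M.~Harrell and L.~Hermi \cite{HH}, they give differential inequalities for heat traces and Riesz means of Laplace and Schr\"odinger operators. These are the closest precedents for our differential equation. Commutators also underlie V.~Guillemin's proof of the leading term in Weyl's formula \cite{Gu}, and L.~Zielinski's approximation of the propagator without Fourier integral operators \cite{Zi}. Expansions in iterated commutators are standard in scattering theory \cite{DG}, and bounding a spectral function by Sobolev's and Bessel's inequalities is classical \cite{Ag}.

Section \ref{sec:calc} fixes the setting. Section \ref{sec:ode} states the differential equation and derives the asymptotics from it, and Section \ref{sec:proof} proves the equation. The value of the leading coefficient, already known from \cite{MP}, is computed independently in the Appendix.

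\section{The $SG$-calculus on manifolds with ends}\label{sec:calc}

As in \cite{CM}, we work with scalar operators and write the argument for one end; with several ends one adds their contributions. Thus $M$ is covered by finitely many relatively compact charts and by an \emph{exit chart}, which identifies the complement of a compact set with the exterior of a ball in $\R^n$. We fix a subordinate partition of unity $\{\theta_\nu\}$, and cut-off functions $\chi_\nu$ supported in the same charts, with $\chi_\nu=1$ near $\operatorname{supp}\theta_\nu$. The space $L^2(M)$ is defined by a smooth positive density, which in the exit chart is $dx$ times an elliptic symbol of order zero.

An operator is in $L^{r,\rho}(M)$ if its local symbols satisfy \eqref{eq:SG} with orders $(r,\rho)$, and its kernel is smooth off the diagonal and rapidly decreasing outside conic neighbourhoods of it. The spaces $\mathscr S(M)$ and $H^{s,\sigma}(M)$ are modelled on $\mathscr S(\R^n)$ and $H^{s,\sigma}(\R^n)=\jp{x}^{-\sigma}H^s(\R^n)$. The unitary Fourier transform $\mathcal F$ maps $H^{s,\sigma}(\R^n)$ onto $H^{\sigma,s}(\R^n)$.

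The local symbols $b$ of an operator in $L^{r,\rho}_\cl(M)$ have expansions into homogeneous terms, both in $\xi$ and in $x$. In particular $b=b_\psi$ modulo $S^{r-1,\rho}$ for large $|\xi|$, and $b=b_e$ modulo $S^{r,\rho-1}$ for large $|x|$. By Euler's identity,
\begin{equation}\label{eq:euler}
\xi\cdot\partial_\xi b-rb\in S^{r-1,\rho},\qquad x\cdot\partial_xb-\rho b\in S^{r,\rho-1}.
\end{equation}
We use the following facts, in which $P$ is as in Theorem \ref{thm:main}.

\begin{itemize}
\item[(F1)] \emph{Symbolic calculus} \cite{Co,Sc}. The class $L^{r,\rho}(M)$ is closed under adjoints. Its elements preserve $\mathscr S(M)$ and map $H^{s,\sigma}(M)$ continuously into $H^{s-r,\sigma-\rho}(M)$. Orders add under composition. If $B,B'$ have local symbols $b,b'$, and their orders add up to $(r,\rho)$, then $BB'$ has symbol $bb'$ modulo $S^{r-1,\rho-1}$. Moreover $[B,B']\in L^{r-1,\rho-1}(M)$, with symbol $-i(\partial_\xi b\cdot\partial_xb'-\partial_xb\cdot\partial_\xi b')$ modulo $S^{r-2,\rho-2}$.
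\item[(F2)] \emph{Discrete spectrum} \cite{MP}. There is an orthonormal basis of $L^2(M)$ made of eigenfunctions $e_j\in\mathscr S(M)$ of $P$, and $\lambda_j\to+\infty$.
\item[(F3)] \emph{Powers} \cite{MSS,BC}. If $P$ is invertible and $s\in\R$, then $P^s\in L_\cl^{sm,s\mu}(M)$, with principal symbols $p_\psi^s$ and $p_e^s$.
\end{itemize}

\section{Spectral asymptotics from a differential equation}\label{sec:ode}

We may assume $P\ge1$. Indeed, raising to $1$ the finitely many smaller eigenvalues changes $P$ by an operator with Schwartz kernel, and does not change $N_P(\lambda)$ for $\lambda\ge1$. Put
\[
Q=P^{1/\max\{m,\mu\}},\qquad a=\frac{\min\{m,\mu\}}{\max\{m,\mu\}},\qquad
\tau=\frac na,\qquad\kappa=\max\{n,\tau-1\}.
\]
Then $0<a<1$, $\kappa<\tau$, and $Qe_j=\eta_je_j$ with $\eta_j\ge1$. To treat both cases of the theorem together, set
\[
\Psi^{r,\rho}=L^{r,\rho}(M)\ \text{ if } m<\mu,\qquad
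\Psi^{r,\rho}=L^{\rho,r}(M)\ \text{ if } m>\mu.
\]
By (F3), $Q^s\in\Psi^{as,s}$. Writing $\delta A=[Q,A]$ and $A_{jk}=(Ae_k,e_j)$, we have
\begin{equation}\label{eq:delta}
\delta\colon\Psi^{r,\rho}\to\Psi^{r-(1-a),\rho},\qquad
(\delta A)_{jk}=(\eta_j-\eta_k)A_{jk}.
\end{equation}

Fix a nondecreasing $h\in C^\infty(\R)$, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,+\infty)$. For an operator $A$ of any order define the locally finite sum
\[
S_A(t)=\sum_jA_{jj}\,h(t-\eta_j).
\]
The smoothed counting function is $S=S_I$. Since $h'\ge0$ is supported in $[0,1]$,
\begin{equation}\label{eq:sandwich}
S(t)\le N_Q(t)\le S(t+1),\qquad (t-1)S'(t)\le S_Q'(t)\le tS'(t).
\end{equation}
The next statement, proved in Section \ref{sec:proof}, is therefore a form of the equation $tS'=\tau S$.

\begin{theorem}\label{thm:ode}
The function $E=S_Q'-\tau S$ satisfies $\int_0^\lambda|E(t)|\,dt=O(\lambda^{\kappa+1})$.
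\end{theorem}

\begin{proposition}\label{prop:integrate}
Theorem \ref{thm:ode} implies that $N_Q(\lambda)=C\lambda^\tau+O(\lambda^\kappa)$ for some constant $C$.
\end{proposition}

\begin{proof}
By \eqref{eq:sandwich}, for $t>1$,
\[
(t^{-\tau}S)'\ge t^{-\tau-1}E,\qquad \big((t-1)^{-\tau}S\big)'\le(t-1)^{-\tau-1}E.
\]
As $\kappa<\tau$, summing over dyadic intervals gives $\int_\lambda^\infty(t-1)^{-\tau-1}|E|\,dt\le c\lambda^{\kappa-\tau}$ for $\lambda\ge2$. Hence, for $2\le\lambda\le T$,
\[
\frac{S(\lambda)}{\lambda^\tau}-c\lambda^{\kappa-\tau}
\le\frac{S(T)}{T^\tau}\le\frac{S(T)}{(T-1)^\tau}
\le\frac{S(\lambda)}{(\lambda-1)^\tau}+c\lambda^{\kappa-\tau}.
\]
The choice $\lambda=2$ shows that $T^{-\tau}S(T)$ is bounded. The two outer terms then differ by $O(\lambda^{-1}+\lambda^{\kappa-\tau})=O(\lambda^{\kappa-\tau})$. So $T^{-\tau}S(T)$ has a limit $C$, and $S(\lambda)=C\lambda^\tau+O(\lambda^\kappa)$. Since $\kappa\ge\tau-1$, the claim follows from \eqref{eq:sandwich}.
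\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We begin with a rough upper bound.

\begin{lemma}\label{lem:rough}
Let $A\in\Psi^{r,\rho}$, and let $\gamma>0$ satisfy $a\gamma>n+2r$ and $\gamma\ge n+2\rho$. Then
\[
\sum_{\eta_j\le\lambda}\|Ae_j\|^2=O(\lambda^\gamma).
\]
\end{lemma}

\begin{proof}
Fix a chart, and regard $\theta_\nu Au$ as a function on $\R^n$. Let $Ju$ be this function if $m<\mu$, and its Fourier transform if $m>\mu$. It suffices to prove the bound for $J$ in place of $A$. In both cases $JQ^{-s/2}$ is bounded from $L^2(M)$ to $H^{as/2-r,\,s/2-\rho}(\R^n)$.

Choose $\varepsilon\in(0,\gamma)$ with $a(\gamma-\varepsilon)>n+2r$, and let $s=\gamma\pm\varepsilon$. By Sobolev's inequality, the functional $u\mapsto(JQ^{-s/2}u)(y)$ on $L^2(M)$ has norm $O(\jp{y}^{\rho-s/2})$. Bessel's inequality gives
\[
\sum_{\eta_j\le\lambda}|Je_j(y)|^2
\le\lambda^s\sum_j|JQ^{-s/2}e_j(y)|^2
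\le c\lambda^s\jp{y}^{2\rho-s}
\le c\lambda^\gamma\jp{y}^{-n}\Big(\frac{\lambda}{\jp{y}}\Big)^{\pm\varepsilon}.
\]
Integrate in $y$, taking the minus sign where $\jp{y}\le\lambda$ and the plus sign elsewhere.
\end{proof}

Call a smooth function \emph{negligible} if it and each of its derivatives have $L^1(0,\lambda)$-norm $O(\lambda^{\kappa+1})$. We write $F\equiv G$ when $F-G$ is negligible. Such relations can be added and differentiated. Our goal is $S_Q'\equiv\tau S$.

\begin{lemma}\label{lem:base}
If $A\in\Psi^{a-1,1}$, then $S_A'\equiv0$.
\end{lemma}

\begin{proof}
Let $w>0$ be smooth on $M$ and equal to $|x|$ far out in the end. The operators $w^\sigma Q^s$, $\sigma,s\in\R$, realise every pair of orders, and their inverses have the opposite orders. Take one of them, $W$, in $\Psi^{(a-1)/2,\,1/2}$. Both $W^{-1}A$ and $W^*$ lie in this class. Lemma \ref{lem:rough} applies to them with $\gamma=\kappa+1$, because $a\gamma\ge n>n+a-1$ and $\gamma\ge n+1$. Hence
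\[
\sum_{\eta_j\le\lambda}|A_{jj}|\le\sum_{\eta_j\le\lambda}\|W^{-1}Ae_j\|\,\|W^*e_j\|=O(\lambda^{\kappa+1}).
\]
For $l\ge1$, the $L^1(0,\lambda)$-norm of $S_A^{(l)}$ is at most $\|h^{(l)}\|_{L^1}$ times the left-hand side.
\end{proof}

The main step is the following sum rule.

\begin{lemma}\label{lem:sumrule}
Let $B\in\Psi^{r,0}$, $r\in\R$, and $X\in\Psi^{0,1}$. For every sufficiently large integer $K$,
\[
S_{[B,X]}\equiv\sum_{l=1}^{2K-1}c_l\,S^{(l)}_{B\,\delta^lX},\qquad c_l=\frac{(-1)^{l-1}}{l!}.
\]
\end{lemma}

\begin{proof}
Expanding the two products in the basis $\{e_j\}$, we get
\begin{equation}\label{eq:trace}
S_{[B,X]}(t)=\sum_{j,k}B_{jk}X_{kj}\big(h(t-\eta_j)-h(t-\eta_k)\big).
\end{equation}
By Taylor's formula,
\[
h(t-\eta_j)-h(t-\eta_k)=\sum_{l=1}^{2K-1}c_l(\eta_k-\eta_j)^lh^{(l)}(t-\eta_j)+(\eta_k-\eta_j)^{2K}R_{jk}(t),
\]
where
\[
R_{jk}(t)=-\int_0^1\frac{(1-s)^{2K-1}}{(2K-1)!}\,h^{(2K)}\big(t-(1-s)\eta_j-s\eta_k\big)\,ds.
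\]
The function $R_{jk}$ and each of its derivatives are bounded in $L^1(\R)$ and in $L^\infty(\R)$, uniformly in $j,k$. For $t\le\lambda$, every term above vanishes unless $(j,k)$ lies in
\[
\Gamma_\lambda=\{(j,k)\colon\min(\eta_j,\eta_k)\le\lambda\}.
\]
For an operator $T$ of any order, Parseval's identity gives
\begin{equation}\label{eq:HS}
\sum_{\Gamma_\lambda}|T_{jk}|^2\le\sum_{\eta_j\le\lambda}\big(\|Te_j\|^2+\|T^*e_j\|^2\big)<\infty.
\end{equation}
By \eqref{eq:delta} and the Cauchy--Schwarz inequality, all double sums in this proof therefore converge absolutely and locally uniformly, together with their $t$-derivatives.

Insert Taylor's formula into \eqref{eq:trace}. Since $\sum_kB_{jk}(\eta_k-\eta_j)^lX_{kj}=(B\,\delta^lX)_{jj}$, the $l$-th term gives $c_lS^{(l)}_{B\,\delta^lX}$. In the remainder we share the power $2K$ equally between $B$ and $X$. The remainder, and each of its derivatives, has $L^1(0,\lambda)$-norm at most a constant times
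\[
\sum_{\Gamma_\lambda}|B_{jk}X_{kj}|\,|\eta_k-\eta_j|^{2K}
=\sum_{\Gamma_\lambda}|(\delta^KB)_{jk}|\,|(\delta^KX)_{kj}|.
\]
For large $K$, \eqref{eq:delta} gives $\delta^KB\in\Psi^{-n,0}$ and $\delta^KX\in\Psi^{-n,1}$. Apply Lemma \ref{lem:rough} to these operators and their adjoints, with $\gamma=n$ and $\gamma=n+2$, respectively. By \eqref{eq:HS} and Cauchy--Schwarz, the last sum is $O(\lambda^{n+1})$. As $n\le\kappa$, the remainder is negligible.
\end{proof}

We shall apply the sum rule to coordinate functions and coordinate vector fields.

\begin{lemma}\label{lem:pairs}
There are finitely many pairs $(B_\alpha,X_\alpha)\in\Psi^{1,0}\times\Psi^{0,1}$ such that
\[
\sum_\alpha[B_\alpha,X_\alpha]=\tau I,\qquad
Q-\sum_\alpha B_\alpha\,\delta X_\alpha\in\Psi^{a-1,1}.
\]
\end{lemma}

\begin{proof}
For $\alpha=(\nu,k)$, $1\le k\le n$, use the coordinates of the $\nu$-th chart to define
\[
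Y_\alpha=\theta_\nu\partial_{x_k}\in L^{1,0}(M),\qquad Z_\alpha=\chi_\nu x_k\in L^{0,1}(M).
\]
Take $(B_\alpha,X_\alpha)=(Y_\alpha/a,Z_\alpha)$ if $m<\mu$, and $(B_\alpha,X_\alpha)=(-Z_\alpha/a,Y_\alpha)$ if $m>\mu$. In both cases $[B_\alpha,X_\alpha]=\theta_\nu/a$, which gives the first identity. Let $q$ denote the local symbol of $Q$.

Suppose $m<\mu$. By (F1), for fixed $\nu$ the operator $\sum_kB_\alpha\,\delta X_\alpha$ has symbol $a^{-1}\theta_\nu\,\xi\cdot\partial_\xi q$ modulo $S^{a-1,1}$. By \eqref{eq:euler} it equals $\theta_\nu Q$ modulo $L^{a-1,1}(M)$. Now sum over $\nu$.

Suppose $m>\mu$. Then $Q-\sum_\alpha B_\alpha\,\delta X_\alpha\in L^{1,a}(M)$, and its order in $x$ depends only on its symbol for large $|x|$ in the exit chart. There the cut-off functions of the exit chart equal $1$ and the others vanish. So by (F1) this symbol is $q-a^{-1}x\cdot\partial_xq$ modulo $S^{1,a-1}$, and by \eqref{eq:euler} it belongs to $S^{1,a-1}$.
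\end{proof}

\begin{proposition}\label{prop:step}
For each $A\in\Psi^{r,1}$ there is a finite expansion
\begin{equation}\label{eq:step}
S_A'\equiv S_{A_0}+S_{A_1}'+S_{A_2}''+\cdots
\end{equation}
with $A_0\in\Psi^{r-a,0}$, $A_1\in\Psi^{r-1,1}$, and $A_l\in\Psi^{r-(1-a),1}$ for $l\ge2$. If $A=Q$, then $A_0=\tau I$.
\end{proposition}

\begin{proof}
Put $G=AQ^{-1}\in\Psi^{r-a,0}$. Apply Lemma \ref{lem:sumrule} to the pairs $(GB_\alpha,X_\alpha)$, with a common $K$, and sum over $\alpha$. Since $c_1=1$, the result is \eqref{eq:step} with
\[
A_0=\sum_\alpha[GB_\alpha,X_\alpha],\qquad
A_1=G\Big(Q-\sum_\alpha B_\alpha\,\delta X_\alpha\Big),\qquad
A_l=-c_l\sum_\alpha GB_\alpha\,\delta^lX_\alpha
\]
for $2\le l<2K$. The order of $A_0$ follows from (F1), and that of $A_1$ from Lemma \ref{lem:pairs}. By \eqref{eq:delta}, $A_l\in\Psi^{r-(l-1)(1-a),1}$ for $l\ge2$. If $A=Q$, then $G=I$, and $A_0=\tau I$ by Lemma \ref{lem:pairs}.
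\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ode}]
We claim that
\begin{equation}\label{eq:claim}
S_A^{(k)}\equiv0\qquad\text{whenever } k\ge1,\ A\in\Psi^{r,1}\text{ and } r\le ka-1.
\end{equation}
For $r\le a-1$ this follows from Lemma \ref{lem:base}. We proceed by induction on $r$ in steps of $\varepsilon=\min\{a,1-a\}$, for all $k$ at once. If $a-1<r\le ka-1$, then $k\ge2$. Differentiating \eqref{eq:step} $k-1$ times, we obtain
\[
S_A^{(k)}\equiv S_{A_0}^{(k-1)}+\sum_{l\ge1}S_{A_l}^{(k+l-1)}.
\]
Each term on the right satisfies the conditions in \eqref{eq:claim}. For the first, $k-1\ge1$ and $r-a\le(k-1)a-1$. For the others, the order has gone down and the number of derivatives has not. All the $A_l$, $l\ge0$, lie in $\Psi^{r-\varepsilon,1}$, so every term is negligible by the inductive hypothesis. This proves \eqref{eq:claim}.

Now take $A=Q$ and $r=a$ in \eqref{eq:step}. Then $A_0=\tau I$, $A_1\in\Psi^{a-1,1}$, and $A_l\in\Psi^{2a-1,1}$ for $l\ge2$. By \eqref{eq:claim}, all the terms with $l\ge1$ are negligible. Hence $S_Q'\equiv\tau S$.
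\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:ode} and Proposition \ref{prop:integrate},
\begin{equation}\label{eq:NQ}
N_Q(\lambda)=C\lambda^{n/a}+O(\lambda^n)+O(\lambda^{n/a-1}).
\end{equation}
Since $N_P(\lambda)=N_Q(\lambda^{1/\max\{m,\mu\}})$, this gives both formulae with the stated remainders. The coefficient $C$ is necessarily the one in the first-order Weyl law of \cite{MP}. The Appendix shows, without using that law, that it equals $C_1$ if $m<\mu$ and $C_2$ if $m>\mu$.
\end{proof}

\section*{Appendix}

\subsection*{The leading coefficient}
Write $C_*=C_1$ if $m<\mu$, and $C_*=C_2$ if $m>\mu$. Partial summation in \eqref{eq:NQ} gives
\[
\sum_{\eta_j\le\lambda}\eta_j^{-\tau}=\tau C\log\lambda+O(1).
\]
We evaluate the same sum from the symbol of $Q^{-\tau}$.

Let $g_\nu\,dx$ be the density in the $\nu$-th chart, put $\vartheta_\nu=\theta_\nu(\sum_{\nu'}\theta_{\nu'}^2)^{-1/2}$, and let $V_\nu u=g_\nu^{1/2}\vartheta_\nu u\in L^2(\R^n)$. The functions
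\[
f_j=\sum_\nu|\mathcal FV_\nu e_j|^2\quad(m<\mu),\qquad f_j=\sum_\nu|V_\nu e_j|^2\quad(m>\mu)
\]
have integral $1$ over $\R^n$. For fixed $s>n$, let $b_s$ be the symbol of $\sum_\nu V_\nu Q^{-s}V_\nu^*$, an $SG$-operator on $\R^n$ with the same orders as $Q^{-s}$. By Parseval's identity, $F_s=\sum_j\eta_j^{-s}f_j$ is the diagonal of the continuous kernel of this operator, conjugated by $\mathcal F$ if $m<\mu$. That is,
\[
F_s(y)=\frac1{(2\pi)^n}\int b_s(x,y)\,dx\quad(m<\mu),\qquad
F_s(y)=\frac1{(2\pi)^n}\int b_s(y,\xi)\,d\xi\quad(m>\mu).
\]
In particular $F_s(y)=O(\jp{y}^{-as})$.

By (F3), the leading homogeneous part in $y$ of $b_\tau$ is $\sum_\nu\vartheta_\nu^2\,p_\psi^{-n/m}$ in the first case, each term being written in its own chart, and $p_e^{-n/\mu}$ in the second. Hence $F_\tau(y)=F(y)+O(|y|^{-n-1})$ for large $|y|$, with $F$ homogeneous of degree $-n$. Polar coordinates in the definition of $C_*$ show that the integral of $F$ over the unit sphere, with its usual surface measure, is $nC_*$. With $\Omega=\{y\colon\jp{y}^a\le\lambda\}$, we obtain
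\[
\int_\Omega F_\tau=\tau C_*\log\lambda+O(1).
\]
Finally,
\[
\sum_{\eta_j\le\lambda}\eta_j^{-\tau}-\int_\Omega F_\tau
=\sum_{\eta_j\le\lambda}\eta_j^{-\tau}\int_{\R^n\setminus\Omega}f_j
-\sum_{\eta_j>\lambda}\eta_j^{-\tau}\int_\Omega f_j .
\]
Fix $0<\varepsilon<\tau-n$. The two sums on the right are at most $\lambda^\varepsilon\int_{\R^n\setminus\Omega}F_{\tau+\varepsilon}$ and $\lambda^{-\varepsilon}\int_\Omega F_{\tau-\varepsilon}$, respectively. Both are $O(1)$, since $F_{\tau\pm\varepsilon}(y)=O(\jp{y}^{-n\mp a\varepsilon})$. Therefore $C=C_*$. \qed

\end{document}
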